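# An optimal vanishing theorem for the elliptic genus of Spin manifolds with circle action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dessai bounded the order of vanishing of the elliptic genus of a Spin $S^1$-manifold in the $\hat A$-cusp in terms of the rotation numbers modulo an integer $o$. We replace his bound by an integer-valued one that depends on linear relations among the rotation numbers. The new bound implies his, and the gain can be arbitrarily large. It is optimal: it becomes false if it is raised on any single normal representation. We also show that the constant $2o$ in Dessai's codimension theorem is sharp for every $o$, and that it can be replaced by $8$ when the fixed set of the cyclic subgroup is connected.

## 1. Introduction

Manifolds are smooth, closed and even-dimensional unless they occur as bordisms. The expansion of the elliptic genus in the $\hat A$-cusp is
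$$\Phi_0(M)=q^{-\dim M/8}\,\hat A\Big(M,\bigotimes_{n>0\text{ odd}}\Lambda_{-q^n}TM\otimes\bigotimes_{n>0\text{ even}}S_{q^n}TM\Big).$$
Let $\operatorname{ord}(M)\in\{0,1,\dots,\infty\}$ be the order of vanishing of $q^{\dim M/8}\Phi_0(M)$ at $q=0$. Thus $\operatorname{ord}(M)>r$ means that $\Phi_0(M)$ has a pole of order less than $\frac{\dim M}{8}-r$.

A *type* is a real $S^1$-representation without trivial summand. We write it as its list of weights $V=(k_1,\dots,k_d)$, which are nonzero integers defined up to sign. For a component $Y$ of $M^{S^1}$, let $V_Y$ be its normal type. Write $\{x\}$ for the fractional part of $x$ and $\|x\|$ for its distance to $\mathbb Z$, and put
$$m_\xi(V)=\sum_j\|k_j\xi\|\qquad(\xi\in\mathbb R).$$

### Known results

Let $M$ be a connected Spin manifold with nontrivial $S^1$-action, and let $\sigma\in S^1$ have order $o\ge2$. Atiyah and Hirzebruch [AH] proved that $\operatorname{ord}(M)\ge1$. Dessai [D1, Theorems 2.1 and 1.4] proved
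$$\operatorname{ord}(M)\ge\min_Y m_{1/o}(V_Y)\tag{1}$$
and deduced
$$\operatorname{codim}M^\sigma>2or\ \Longrightarrow\ \operatorname{ord}(M)>r.\tag{2}$$
The case $o=2$ of (2) is due to Hirzebruch and Slodowy [HS].

To my knowledge, (1) and (2) are still the best general bounds; see [D2, D3] for applications and a survey. Li and Liu [LL] proved a vanishing theorem for actions in which one element of $S^1$ acts as $-1$ on every $V_Y$. Wiemeler [W] extended the underlying rigidity theorem to oriented manifolds whose universal cover is Spin.

### New results

**Definition.** Fix an irrational number $\theta$. A *resonance* of a nonzero type $V=(k_1,\dots,k_d)$ is an equation
$$s_1b_1+\dots+s_db_d=N\in\mathbb Z,$$
where each $s_j$ is a positive odd integer and each $b_j$ is either $\{k_j\theta\}$ or $\{-k_j\theta\}$. We call $N$ its *level*. It is *primitive* if $1\in\mathbb Zb_1+\dots+\mathbb Zb_d$. Its *cost* is $N$ if it is primitive, and $N+1$ otherwise. Let $h_\theta(V)$ be the least cost of a resonance of $V$, or $\infty$ if there is none.

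Since $\theta$ is irrational, $\sum s_jb_j$ is an integer exactly when the corresponding relation $\sum\pm s_jk_j=0$ holds. For example, if all $d$ weights are $\pm1$, then
$$h_\theta(V)=d/2\ \text{ for even }d,\qquad h_\theta(V)=\infty\ \text{ for odd }d.\tag{3}$$

**Theorem A.** *Let $M$ be a connected Spin manifold with nontrivial $S^1$-action. For every irrational $\theta$,*
$$\operatorname{ord}(M)\ge\min_Yh_\theta(V_Y).$$

Clearly $h_\theta\ge m_\theta$. Letting $\theta\to\xi$ gives the weaker inequality
$$\operatorname{ord}(M)\ge\min_Ym_\xi(V_Y)\qquad\text{for all }\xi\in\mathbb R.\tag{4}$$
Dessai's theorem (1) is the case $\xi=1/o$.

**Theorem B (optimality).** *Let $\theta$ be irrational and let $V$ be a nonzero type with $h_\theta(V)=r<\infty$. There is a connected Spin manifold $M$ with nontrivial $S^1$-action such that $\operatorname{ord}(M)=r$ and every fixed component $Y$ satisfies $V_Y\cong V$ or $h_\theta(V_Y)>r$.*

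Consequently Theorem A fails for every function $h'\ge h_\theta$ on types other than $h_\theta$ itself. This is the sense in which the bound is optimal. We do not claim that every maximal bound has the form $h_\theta$.

**The gain over (1) is unbounded.** Let $0<\theta<\frac12$ and $V=(1,k)$, with $k$ odd and $k\theta>1$. The resonances of $V$ are the odd multiples of
$$k\theta+\{-k\theta\}=\lceil k\theta\rceil\quad\text{and}\quad k(1-\theta)+\{k\theta\}=\lceil k(1-\theta)\rceil.$$
None is primitive, so $h_\theta(V)=\lceil k\theta\rceil+1$. On the manifold supplied by Theorem B, Theorem A gives this exact order. That manifold has a fixed component of type $V$, and $m_\xi(V)\le1$ for all $\xi$. So (1), used for all $o$, gives only $\hat A(M)=0$.

**Theorem C.** *Let $\sigma\in S^1$ have order $o\ge2$, and let $r\ge1$.*

1. *There is a connected Spin $S^1$-manifold with $\operatorname{codim}M^\sigma=2or$ and $\operatorname{ord}(M)=r$. Thus (2) is sharp for all $o$ and $r$.*
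2. *Let $M$ be a connected Spin $S^1$-manifold. Suppose that the tangent representations of $\sigma$ at all points of $M^{S^1}$ are isomorphic, as happens when $M^\sigma$ is connected. Then $\operatorname{codim}M^\sigma>8r$ implies $\operatorname{ord}(M)>r$.*

The idea of evaluating the fixed point formula away from the unit circle comes from [BT, D1]. For Theorem A we average the formula over a whole circle and compare different circles by Möbius inversion. Only rigidity is used, so by [W] Theorem A also holds for oriented manifolds with Spin universal cover.

Theorem B uses Conner–Floyd fixed point data [CF] and Ochanine's connection between projective bundles and elliptic genera [O]. The examples in Theorem C are the twins, in the sense of Ayzenberg and Buchstaber [AB], of the spaces of isospectral periodic tridiagonal matrices studied in [Ay].

## 2. Proof of Theorem A

### 2.1. The genus

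For $0<q<1$ put
$$g(x)=\sum_{l\in\mathbb Z}\frac1{\sinh(x+l\log q)}=\frac{\beta(q)}{\sinh x}\prod_{m\ge1}\frac{(1-q^{2m-1}e^{2x})(1-q^{2m-1}e^{-2x})}{(1-q^{2m}e^{2x})(1-q^{2m}e^{-2x})},$$
where $\beta(q)=\prod_{m\geq1}(1-q^{2m})^2(1-q^{2m-1})^{-2}$. The two expressions agree because both have period $\log q$, change sign under $x\mapsto x+\pi i$, and have the same simple poles and residues.

Let $\varphi$ be the genus with characteristic series $xg(x)$. For $\dim M=2n$ the product formula gives
$$\varphi(M)=(2\beta(q))^nq^{n/4}\Phi_0(M)=:\sum_{N\ge0}a_Nq^N.$$
So $\operatorname{ord}(M)$ is the least $N$ with $a_N\ne0$. The function $g$ satisfies the usual differential equations
$$g'^2=g^4-2\delta(q)g^2+\epsilon(q),\qquad g''=2g^3-2\delta(q)g,\tag{5}$$
with $\delta(q)=\varphi(\mathbb CP^2)=-\frac12+O(q)$ and $\epsilon(q)=\varphi(\mathbb HP^2)=16q+O(q^2)$.

At a fixed component $Y$, let $x_1,\dots,x_n$ be the formal roots of $TM|_Y$ and let $k=(k_1,\dots,k_n)$ be their weights. In this section we include the directions tangent to $Y$, with $k_j=0$. We use the rigidity theorem of Bott and Taubes [BT, T] in the following form (see [D1, §3]). If $M$ is Spin, then, as meromorphic functions of $z$,
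$$\varphi(M)=\sum_Y\int_Y\prod_{k_j=0}x_jg(x_j)\prod_{k_j\ne0}g(x_j+k_jz).\tag{6}$$

### 2.2. Constant terms

Put $z=\theta\log q+it$ with $t$ real. Expand each summand of $g$ as a geometric series. For an integer $\nu\ne0$ and small $x$, this gives
$$g(x+\nu z)=-2\sum_{\substack{s\text{ odd},\ l\in\mathbb Z\\ s(\nu\theta+l)>0}}\operatorname{sgn}(s)\,e^{sx}e^{s\nu z}q^{sl}.\tag{7}$$
The convergence is absolute and uniform in $t$. For $\nu=0$ the same formula holds after adding $1/\sinh x$ to the right side.

Call $(s,l)\in\mathbb Z^n\times\mathbb Z^n$ a *$\theta$-term at $Y$* if $s\cdot k=0$ and, for each $j$, one of the following holds:

- $s_j$ is odd and $s_j(k_j\theta+l_j)>0$;
- $s_j=k_j=l_j=0$.

The *level* of the term is
$$s\cdot l=\sum_j|s_j|\,|k_j\theta+l_j|.\tag{8}$$
Levels are positive, and there are finitely many terms of each level. Put
$$C_Y(s)=\int_Y\prod_{k_j=0}x_j\prod_{s_j=0}\frac1{\sinh x_j}\prod_{s_j\ne0}\big(-2\operatorname{sgn}(s_j)e^{s_jx_j}\big).$$
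To integrate a power series in formal roots, we first average it over the signed permutations of the tangent roots and the permutations of normal roots of equal weight. The number $C_Y(s)$ depends on neither $l$ nor $\theta$.

Substitute (7) into (6) and average over $t\in[0,2\pi]$. For every irrational $\theta$ we obtain
$$a_N=\sum_Y\ \sum_{\theta\text{-terms }(s,l)\text{ of level }N}C_Y(s).\tag{9}$$

### 2.3. Möbius inversion

We may assume that the action is effective, since dividing by a kernel of order $c$ just replaces $\theta$ by $c\theta$. Then $\gcd(k_1,\dots,k_n)=1$ at every $Y$.

For a $\theta$-term define $\iota\ge1$ by
$$\iota\mathbb Z=\mathbb Z\cap\sum_j\mathbb Z(k_j\theta+l_j)=\{v\cdot l: v\in\mathbb Z^n,\ v\cdot k=0\}.$$
It divides the level. A positive integer $c$ divides $\iota$ exactly when $l:\mathbb Z^n\to\mathbb Z/c$ factors through the surjection $k:\mathbb Z^n\to\mathbb Z$. This means that
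$$l=uk+cl'$$
for a unique $u\in\{0,\dots,c-1\}$ and $l'\in\mathbb Z^n$. In that case
$$k_j\theta+l_j=c\Big(k_j\frac{\theta+u}c+l'_j\Big).$$
Hence $(s,l)$ is a $\theta$-term of level $N$ if and only if $(s,l')$ is a $\frac{\theta+u}c$-term of level $N/c$.

Let $c\mid N$, and apply (9) to each of the $c$ numbers $\frac{\theta+u}c$. It follows that the $\theta$-terms of level $N$ with $c\mid\iota$ contribute $c\,a_{N/c}$ in total. Möbius inversion gives the exact formula
$$\sum_{c\mid N}\mu(c)\,c\,a_{N/c}=\sum_Y\ \sum_{\substack{\theta\text{-terms of level }N\\ \iota=1}}C_Y(s)\qquad(N\ge1).\tag{10}$$

Suppose $N=\operatorname{ord}(M)$ is finite. By (9), $N\ge1$. The left side of (10) is then $a_N\ne0$, so some $Y$ has a term of level $N$ with $\iota=1$.

If all $|k_j\theta+l_j|<1$, then (8) is a primitive resonance of $V_Y$ of level $N$. Otherwise, replace each $|k_j\theta+l_j|$ in (8) by its fractional part. The tangent directions drop out, and we obtain a resonance of level at most $N-1$. In both cases $h_\theta(V_Y)\le N$. ∎

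## 3. Proof of Theorem C

Throughout the rest of the paper, $H$ denotes $\mathbb HP^2$ with the action $\lambda[h_0:h_1:h_2]=[\lambda h_0:h_1:h_2]$. Its fixed set consists of a point of type $(1,1,1,1)$ and an $\mathbb HP^1$ of type $(1,1)$. We have $\operatorname{ord}(H)=1$.

**Part 1.** It suffices to find a connected example with $\operatorname{ord}=1$ and $\operatorname{codim}M^\sigma\ge2o$. Its $r$-th power then has order $r$ and codimension at least $2or$, with equality by (2). For $o=2$ take $H$.

For $o\ge3$, let $n$ be the even number in $\{o,o+1\}$. Let $Fl$ be the manifold of tuples $(L_i)_{i\in\mathbb Z/n}$ of mutually orthogonal lines in $\mathbb C^n$. Let $S^1$ act on $\mathbb C^n$ with weights $0,1,\dots,n-1$. Order each pair of distinct indices, ordering adjacent pairs as $(i,i+1)$. Then
$$TFl\cong\bigoplus_{(i,j)}\operatorname{Hom}(L_i,L_j)=T'\oplus T'',$$
where $T'$ collects the $n$ adjacent pairs and $T''$ the others. Give these bundles their complex orientations.

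Let $D$ be a real diagonal matrix with distinct entries. Its blocks $L_i\to L_j$ define an invariant section of $T''$. The map $(u,D)\mapsto u^*Du$, with $u\in U(n)$, is a submersion to the Hermitian matrices. By parametric transversality, the section is therefore transverse to zero for generic $D$.

Its zero set $Z$ is an oriented $S^1$-manifold of dimension $2n$, and $TZ$ is stably isomorphic to $T'|_Z$. Since
$$c_1(T')=\sum_i\big(c_1(L_{i+1})-c_1(L_i)\big)=0,$$
the manifold $Z$ is Spin.

The fixed points are the coordinate flags, indexed by the bijections $\tau:\mathbb Z/n\to\{0,\dots,n-1\}$. At such a flag, the derivative of the section vanishes on $T'$ and is a nonzero real scalar on each complex line of $T''$. So the tangent space of $Z$ is $T'$, with its complex orientation and weights $k_i=\tau(i+1)-\tau(i)$.

We compute $a_1$ from (9), with $\theta$ close to $1/n$. If some $k_i\not\equiv\pm1\pmod n$, then $\sum\|k_i\theta\|>1$, and there is no term of level $1$. The remaining $2n$ fixed points have weights $\pm(1,\dots,1,1-n)$ up to order, and $\sum\|k_i\theta\|=1$. Each has exactly one term of level $1$, with $s=\pm(1,\dots,1)$ and coefficient $2^n$. Thus $a_1=2n\cdot2^n\ne0$, and some component of $Z$ has order $1$.

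If $n=o$, then $Fl^\sigma$ is finite. If $n=o+1$, it is a union of $2$-spheres. In both cases $\operatorname{codim}Z^\sigma\ge2o$.

**Part 2.** Let $P_d$ be the set of elements $v=(v_1,v_2)$ of order $d$ in $(\mathbb Q/\mathbb Z)^2$, and put $T(d)=\sum_{v\in P_d}(\|v_1\|-\frac14)$. The sum $\sum_{a=0}^{d-1}\|a/d\|$ equals $\frac d4$ for even $d$ and $\frac d4-\frac1{4d}$ for odd $d$. Hence $\sum_{e\mid d}T(e)$ equals $0$ for even $d$ and $-\frac14$ for odd $d$. It follows that $T(2)=\frac14$ and $T(d)=0$ for $d\ge3$.

If $o\nmid k$, multiplication by $k$ maps $P_o$ onto some $P_d$ with $d\ge2$. The fibres have equal size, because $SL_2(\mathbb Z)$ acts transitively on $P_d$. So the mean of $\|kv_1\|$ over $P_o$ is at least $\frac14$.

We may assume $M^{S^1}\ne\emptyset$. By hypothesis, for each $v\in P_o$ the number $m_{v_1}(V_Y)$ is independent of $Y$. At least $\frac12\operatorname{codim}M^\sigma$ weights of $V_Y$ are not divisible by $o$. Averaging (4) over $\xi=v_1$ gives $\operatorname{ord}(M)\ge\frac18\operatorname{codim}M^\sigma$. ∎

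## 4. Proof of Theorem B

Fix $\theta$, $V$ and $r=h_\theta(V)$. As in §2.3, we may assume that the weights of $V$ have greatest common divisor $1$. We will start from the product of $H^r$ with a power of the K3 surface, and change its fixed point data by adding manifolds of order greater than $r$.

### 4.1. Fixed point data

Let $\Omega=\Omega_*^{Spin}\otimes\mathbb Q=\Omega_*^{SO}\otimes\mathbb Q$. Let $xG_0(x)\in\Omega[[x]]$ be the characteristic series of the identity genus $\Omega\to\Omega$, and let $Q(B)$ be the associated multiplicative class of a manifold $B$. Write
$$G_0(x)=x^{-1}+\gamma x+\kappa x^3+\cdots,\qquad\delta=3\gamma=[\mathbb CP^2],\qquad\epsilon=7\gamma^2-10\kappa=[\mathbb HP^2].$$

For a type $W$, possibly zero, let $\mathcal F_W$ be the rational bordism group of pairs $(Y,\nu)$. Here $Y$ has trivial action, $\nu$ is an $S^1$-vector bundle with fibre $W$, and $TY\oplus\nu$ carries a Spin structure. The ring $\mathcal F=\bigoplus_W\mathcal F_W$ is graded by the dimension of the total space. A Spin $S^1$-manifold $X$ has fixed point data $[X]\in\mathcal F$.

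For $k>0$ let $G_k(x)=\sum_{i\ge0}G_{k,i}x^i$, with indeterminates $G_{k,i}$ of degree $2i+2$. Put $G_{-k}(x)=-G_k(-x)$. We need two standard facts.

**(F1)** Let $x_j$ be the Chern roots of $\nu$ and $k_j$ their weights. The formula
$$[Y,\nu]\mapsto\int_YQ(Y)\prod_jG_{k_j}(x_j)$$
identifies $\mathcal F$ with the polynomial ring $\Omega[G_{k,i}]$. The summand $\mathcal F_{(k_1,\dots,k_d)}$ is the $\Omega$-span of the coefficients of $\prod_j G_{k_j}(x_j)$.

**(F2)** Extraction of a given coefficient from a series $F(x_1,\dots,x_d)$ is a rational linear combination of functionals
$$F\mapsto\int_BQ(B)F(c_1L_1,\dots,c_1L_d),$$
where $B$ is Spin and each $L_j$ is the square of a line bundle.

Both facts follow from Thom's isomorphism $\Omega_*^{SO}(X)\otimes\mathbb Q\cong H_*(X;\Omega)$, given by $[f:B\to X]\mapsto f_*(Q(B)\cap[B])$, applied to products of spaces $BU(d)$. Spin structures do not change these rational bordism groups, and squaring a line bundle only rescales a variable.

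Let $\mathcal N\subset\mathcal F$ be the sum of the $\mathcal F_W$ with $W\ne0$ and $h_\theta(W)>r$. Let $\mathcal R\subset\mathcal F$ be the rational span of the classes $[X]$ of Spin $S^1$-manifolds with $\operatorname{ord}(X)>r$.

### 4.2. Relations that can be realized geometrically

Consider a projective bundle $X=P(L_0\oplus\dots\oplus L_3)\to B$, where $S^1$ acts trivially on $B$ and with weight $w_i$ on $L_i$. Put $u_i=c_1(L_i)$. The push-forward formula for projective bundles, applied to each fixed component, gives
$$[X]=\int_BQ(B)\sum_i\prod_{j\ne i}G_{w_j-w_i}(u_j-u_i).$$
The sum is a power series, since its apparent poles cancel in pairs. For $w=(0,0,a,-b)$ and $u=(0,0,x,-y)$ it becomes
$$A_{a,b}(x,y)=G_a(x)G_b'(y)-G_a'(x)G_b(y)-G_{a+b}(x+y)\big(G_a(x)^2-G_b(y)^2\big).$$
Let $\mathcal J\subset\mathcal F$ be the homogeneous ideal generated by $\epsilon^{r+1}$ and the coefficients of all $A_{a,b}$ with $a,b\in\mathbb Z$.

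**Lemma 1.** $\mathcal J\subset\mathcal R+\mathcal N$.

*Proof.* By (F1) and (F2), $\mathcal J$ is spanned by products $[X]\cdot[Y,\Xi_1\oplus\dots\oplus\Xi_d]$. Here $Y$ is Spin, each $\Xi_i$ is the square of a line bundle and has a weight $w_i>0$, and $X$ is of one of the following two kinds. Each kind carries an auxiliary semifree circle action commuting with the given action.

- (a) $X=P(\mathbb C^2\oplus L_2\oplus L_3)$ over a Spin base, with $L_2,L_3$ squares. This manifold is Spin. The auxiliary action is scalar multiplication on $L_2$. It has one or three nonzero weights at each of its fixed points.
- (b) $X=(\mathbb HP^2)^{r+1}$ with trivial action. The auxiliary action is that of $H^{r+1}$. It has at least $2r+2$ nonzero weights at each of its fixed points.

Let $B$ be the fibre product over $Y$ of the sphere bundles $P(\Xi_i\oplus\mathbb C)$. It is Spin. Its fixed set consists of copies $Y_S$ of $Y$, indexed by the set $S\subset\{1,\dots,d\}$ of factors in which the line $\Xi_i$ is chosen. All have type $(w_1,\dots,w_d)$, and $Y_\emptyset$ has normal bundle $\bigoplus\Xi_i$.

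Let $\zeta$ be the tensor product of the tautological line bundles on $B$. It is equivariantly trivial over $Y_\emptyset$ and has weight $w_S=\sum_{i\in S}w_i$ over $Y_S$. For an even integer $t>0$, use the auxiliary action to form
$$\widetilde X=S(\zeta^t)\times_{S^1}X\longrightarrow B.$$
This manifold is Spin, because the doubled auxiliary action lifts to the Spin structure of $X$. The auxiliary circle acts fibrewise on $\widetilde X$, so Theorem A and (3) give $\operatorname{ord}(\widetilde X)>r$.

Now let $S^1$ act on $\widetilde X$ through its given actions on $\zeta^t$ and $X$. The fixed point data over $Y_\emptyset$ are $[X]\cdot[Y,\bigoplus\Xi_i]$. It remains to choose $t$ so that the other fixed components have no resonance of level at most $r$.

For large $t$, the fixed components over $Y_S$ with $S\ne\emptyset$ come from the fixed components of the $2$-torus acting on $X$. If such a torus-fixed component has normal weights $(k_j,k_j')$, the resulting type has weights
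$$w_1,\dots,w_d\quad\text{and}\quad k_j+tw_Sk_j'.$$
Altogether these are finitely many nonzero affine functions of $t$. By Weyl's equidistribution theorem, there are $\eta>0$ and arbitrarily large even $t$ such that each of these weights $k$ satisfies $\|k\theta\|\ge\eta$.

For such $t$, all coefficients of a resonance of level at most $r$ are at most $r/\eta$. If $t$ is large, the linear relation among the weights then forces $\sum\pm s_jk_j'=0$. In case (a) this is impossible by parity. In case (b) it says that $\{tw_S\theta\}$ and $\{-tw_S\theta\}$ occur in the fibre directions with equal total coefficient. That coefficient is at least $r+1$, so the level exceeds $r$, a contradiction. ∎

### 4.3. Solving the relations

Write $G=G_a(x)$. The coefficients of $y^0$ and $y^2$ in the equation $A_{a,0}=0$ are
$$G''=2G^3-2\delta G,\tag{11}$$
$$\tfrac12G''(G^2-2\gamma)-\tfrac1{24}G''''=(\gamma^2+5\kappa)G.$$
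Substituting (11) and its consequence $G''''=(6G^2-2\delta)G''+12GG'^2$ into the second equation gives
$$G\cdot(G'^2-G^4+2\delta G^2-\epsilon)=0.\tag{12}$$

Put $\Lambda=\mathbb Q[q]/(q^{r+1})$. The genus $\varphi$ maps $\Omega_{4m}$ onto $\Lambda$ for every $m\ge2r$, as the elements $\delta^{m-2i}\epsilon^i$ show. It therefore induces a surjection $\rho:\mathcal F\to\Lambda[G_{k,i}]$.

**Lemma 2.** *Let $\mathcal S\subset\mathcal F$ be a graded $\Omega$-submodule containing $\mathcal J$. If $\alpha\in\mathcal F$ is homogeneous and $\rho(\alpha)\in\rho(\mathcal S)$, then $\delta^m\alpha\in\mathcal S$ for some $m$.*

*Proof.* Let $J_0\subset\Omega$ be the ideal generated by the coefficients of $A_{0,0}$. They are combinations of manifolds of kind (a), so $\varphi(J_0)=0$ by Theorem A and (3).

The coefficients $c_i$ of $G_0=\sum c_ix^i$ generate $\Omega$. Modulo $J_0$, equation (11) expresses $(i(i-1)-6)c_i$ in terms of earlier coefficients for $i\ge5$. Hence $\Omega=\mathbb Q[\delta,\epsilon]+J_0$. A homogeneous polynomial in $\delta,\epsilon$ that vanishes in $\Lambda$ is divisible by $\epsilon^{r+1}$. It follows that every homogeneous element of $\ker\rho$ lies in $\mathcal J$.

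Write $\rho(\alpha)=\sum\rho(\alpha_i)$ with $\alpha_i\in\mathcal S$ homogeneous. Since $\rho$ preserves degrees modulo $4$, we may assume $\deg\alpha_i\equiv\deg\alpha\pmod4$. For large $m$, choose homogeneous $\omega_i\in\Omega$ with $\rho(\omega_i)=\rho(\delta^m)$ and $\deg(\omega_i\alpha_i)=\deg(\delta^m\alpha)$. Then $\delta^m\alpha-\sum\omega_i\alpha_i$ is a homogeneous element of $\ker\rho$, so it lies in $\mathcal J\subset\mathcal S$. ∎

Let $\mathcal I$ be the sum of the $\mathcal F_W$ with $m_\theta(W)>r$. It is an ideal, and $\mathcal I\subset\mathcal N$. Put
$$\mathcal A=\Lambda[G_{k,i}]\big/\rho(\mathcal J+\mathcal I).$$
Let $\mathcal A_W$ and $\overline{\mathcal N}$ be the images of $\mathcal F_W$ and $\mathcal N$ in $\mathcal A$. They are $\Lambda$-submodules, and $\mathcal A_W\mathcal A_{W'}\subset\mathcal A_{W\oplus W'}$. For each $k\ne0$ the coefficients of $G_k$ generate a nilpotent ideal of $\mathcal A$, because $\|k\theta\|>0$.

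**Lemma 3.** *There are nilpotent elements $U_k\in\mathcal A$, for $k\in\mathbb Z\setminus\{0\}$, with the following properties.*

1. *$U_k^s\in\mathcal A_{(k)}$ for every odd $s>0$.*
2. *$U_k^2U_{-k}=qU_k$.*
3. *$(1+q)U_iU_j=U_i^2U_{j-i}+U_j^2U_{i-j}$ for $i\ne j$.*
4. *The image of $[H]$ in $\mathcal A$ is $\epsilon(U_1U_{-1})$, the series $\epsilon(q)$ evaluated at $U_1U_{-1}$.*

*Proof.* In $\mathbb Q[[u,v,x]]$ put $p=uv$ and
$$\Theta(x)=-2\sum_{s>0\text{ odd}}\frac{u^se^{sx}-v^se^{-sx}}{1-p^s}.$$
For real $u,v\in(0,1)$, this is the geometric series expansion of $g(x+\log u)$ with parameter $q=p$. So $\Theta$ satisfies (5) formally, with coefficients $\delta(p)$ and $\epsilon(p)$.

Fix $k>0$ and write $G=G_k\in\mathcal A[[x]]$. The linear parts of $\Theta(0)$ and $\Theta'(0)$ are $-2(u-v)$ and $-2(u+v)$. By the formal inverse function theorem, we can specialize $u,v$ to elements of the nilpotent ideal $(G(0),G'(0))$ so that
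$$\Theta(0)=G(0),\qquad\Theta'(0)=G'(0).$$

By (11), the series $E=G'^2-G^4+2\delta(q)G^2$ is constant. Its value at $x=0$ is
$$E=\epsilon(p)+2\big(\delta(q)-\delta(p)\big)G(0)^2.$$
Hence $E-\epsilon(q)=(p-q)(16+\text{nilpotent})$. By (12), $E-\epsilon(q)$ annihilates $G(0)$ and $G'(0)$. Therefore
$$(p-q)u=(p-q)v=0,\qquad E=\epsilon(p).$$
Now $\Theta$ and $G$ both satisfy (11), with the same initial values, so $G=\Theta$.

Put $U_k=u$ and $U_{-k}=v$. Then property 2 holds, and for both signs of $k$,
$$G_k(x)=-2\sum_{s>0\text{ odd}}\frac{U_k^se^{sx}-U_{-k}^se^{-sx}}{1-q^s}.$$
This sum is finite. By the Vandermonde determinant, the coefficients of a finite exponential sum are rational linear combinations of its Taylor coefficients. This proves property 1, and it allows us to compare coefficients of exponentials.

The coefficient of $e^{2x}$ in the formal series $\Theta^2$ is
$$\sum_{s\in2\mathbb Z+1}\frac{4u^2}{(1-p^s)(1-p^{2-s})}=\frac{4u^2}{1-p^2}\sum_{s\in2\mathbb Z+1}\Big(\frac1{1-p^s}-\frac1{1-p^{s-2}}\Big)=\frac{4u^2}{1-p^2}.$$
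Thus the coefficient of $e^{\pm2x}$ in $G_k^2$ is $4U_{\pm k}^2/(1-q^2)$. The coefficient of $e^{x-y}$ in $A_{i,-j}=0$ now reads
$$\frac{8U_iU_j}{(1-q)^2}=\frac{8\,(U_i^2U_{j-i}+U_j^2U_{i-j})}{(1-q)(1-q^2)}.$$
This is property 3.

The normal bundle of $\mathbb HP^1$ in $H$ has $c_1=0$ and $c_2=\pm1$. So (F1) gives, with $G=G_1$ and all terms evaluated at $0$,
$$[H]=\pm G^4\pm(G'^2-GG'').$$
By the equivariant signature theorem, substituting $G(x)=\coth(x+z)$ must give $1$. Under this substitution $G'^2-GG''=1-G^4$, so both signs are positive. By (11), the image of $[H]$ in $\mathcal A$ is $E=\epsilon(p)$. This is property 4. ∎

### 4.4. Reduction to a Farey interval

For an unordered list $\mathbf k$ of nonzero integers, repetitions allowed, put
$$U_{\mathbf k}=\prod_{k\in\mathbf k}U_k,\qquad\ell_\xi(\mathbf k)=\sum_{k\in\mathbf k}\{k\xi\}.$$
Regarding $\mathbf k$ as a type, we have $U_{\pm\mathbf k}\in\mathcal A_{\mathbf k}$.

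Fix an integer $K\ge2r$ that bounds the absolute values of the weights of $V$. Call $\mathbf k$ *good* if:

- its entries have sum $0$, greatest common divisor $1$, and absolute value at most $K$;
- $\ell_\theta(\mathbf k)=r\le\ell_{-\theta}(\mathbf k)$;
- the group generated by the numbers $\{k\theta\}$, $k\in\mathbf k$, contains $1$.

Among the fractions of denominator at most $K$, let the left and right neighbours of $\theta$ have reduced denominators $i_0$ and $j_0$. Let $\mathbf f$ consist of $rj_0$ copies of $i_0$ and $ri_0$ copies of $-j_0$.

**Lemma 4.** *For every good list $\mathbf k$ there is a unit $\lambda\in\Lambda$ such that*
$$U_{\mathbf k}+U_{-\mathbf k}\equiv\lambda\,(U_{\mathbf f}+U_{-\mathbf f})\pmod{\overline{\mathcal N}}.$$

*Proof.* We build a binary tree of lists with root $\mathbf k$. Suppose a list has $m_\theta\le r$ and contains entries $i\ne j$ with $|i-j|\le K$. Choose one such pair, and form two children by replacing it with $(i,i,j-i)$ and with $(j,j,i-j)$. All other lists are leaves.

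Each step preserves the sum, the greatest common divisor and the bound $K$. It does not decrease $\ell_{\pm\theta}$, since $\{i\xi\}+\{(j-i)\xi\}\ge\{j\xi\}$. It increases the length by one. As $m_\theta$ is at least the length times $\min_{1\le k\le K}\|k\theta\|$, the tree is finite. By Lemma 3(3),
$$U_{\pm\mathbf k}=\sum_{\text{leaves }\mathbf l}(1+q)^{-\operatorname{depth}(\mathbf l)}\,U_{\pm\mathbf l}.\tag{13}$$

*Claim: a leaf $\mathbf l$ with $h_\theta(\mathbf l)\le r$ equals $\mathbf f$ or $-\mathbf f$.*

Such a leaf has $m_\theta\le r$, so it contains no pair of the above kind. Hence its positive entries all equal some $i$, and its negative entries all equal some $-j$, with
$$i,j\le K<i+j,\qquad\gcd(i,j)=1.$$
In particular $i\ne j$. Since the sum is zero, $i$ occurs $jt$ times and $-j$ occurs $it$ times for some $t\ge1$. For irrational $\xi$ put
$$e(\xi)=j\{i\xi\}+i\{-j\xi\}=i\lceil j\xi\rceil-j\lfloor i\xi\rfloor.$$
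Then $t\,e(\pm\theta)=\ell_{\pm\theta}(\mathbf l)\ge r$.

Take a resonance of $\mathbf l$ of cost at most $r$. Let $P,P',R,R'$ be the total coefficients of $\{i\theta\},\{-i\theta\},\{-j\theta\},\{j\theta\}$ in it. For some integer $t'$,
$$P-P'=jt',\quad R-R'=it',\quad P+P'\ge jt,\quad R+R'\ge it.$$
Put $\xi=\theta$ if $t'\ge0$ and $\xi=-\theta$ otherwise. The level of the resonance is
$$\min(P,P')+\min(R,R')+|t'|\,e(\xi).$$
If $|t'|<t$, the two minima add up to at least $(i+j)/2>r$, which is impossible. So $|t'|\ge t$, and the level is at least $t\,e(\xi)\ge r$.

Since the cost is at most $r$, equality holds throughout. Thus $t\,e(\xi)=r$, both minima vanish, and the resonance is primitive. The integers in $\mathbb Z\{i\xi\}+\mathbb Z\{-j\xi\}$ are the multiples of $e(\xi)$. Primitivity therefore gives $e(\xi)=1$ and $t=r$.

The conditions $e(\xi)=1$ and $i,j\le K<i+j$ say that $\lfloor i\xi\rfloor/i$ and $\lceil j\xi\rceil/j$ are the neighbours of $\xi$ among the fractions of denominator at most $K$. Hence $\mathbf l=\mathbf f$ if $\xi=\theta$, and $\mathbf l=-\mathbf f$ if $\xi=-\theta$. This proves the claim.

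At least one such leaf exists. At each step, label the chosen pair so that $\{i\theta\}<\{j\theta\}$, and pass to the child containing $(i,i,j-i)$. This preserves $\ell_\theta$ and the group generated by the numbers $\{k\theta\}$. The branch therefore ends at a leaf with a primitive resonance of level $r$.

Now add the two equations (13). Leaves with $h_\theta>r$ contribute elements of $\overline{\mathcal N}$. The others contribute $\lambda(U_{\mathbf f}+U_{-\mathbf f})$, where $\lambda$ is a nonempty sum of powers of $(1+q)^{-1}$. Its constant term is positive, so $\lambda$ is a unit. ∎

### 4.5. Construction of the manifold

We first find a good list $\mathbf k$ with $U_{\pm\mathbf k}\in\mathcal A_V$. Since $h_\theta(V)=r$, the least level of a resonance of $V$ is $r$ or $r-1$. Choose a resonance of least level, and choose it primitive if that level is $r$. Choose the signs of the weights so that $b_j=\{k_j\theta\}$, and list each $k_j$ exactly $s_j$ times. For this list, $\ell_\theta$ is the least level, and $\ell_{-\theta}$ is also the level of a resonance of $V$.

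- If the least level is $r$, this list $\mathbf k$ is good, and $U_{\pm\mathbf k}=\prod_j U_{\pm k_j}^{s_j}$.
- If it is $r-1$, append $k_1$ and $-k_1$. This raises both $\ell_\theta$ and $\ell_{-\theta}$ by $1$ and puts $1$ in the generated group. The new list $\mathbf k$ is good, and $U_{\pm\mathbf k}=q\prod_j U_{\pm k_j}^{s_j}$ by Lemma 3(2).

In both cases $U_{\pm\mathbf k}\in\mathcal A_V$ by Lemma 3(1).

The list with $r$ copies each of $1$ and $-1$ is also good. Put $p=U_1U_{-1}$. Applying Lemma 4 to both lists gives
$$p^r\in\mathcal A_V+\overline{\mathcal N}.$$
By (3), $p^j\in\overline{\mathcal N}$ for $j>r$. So the image $\epsilon(p)^r$ of $[H]^r$ lies in $\mathcal A_V+\overline{\mathcal N}$. Lemma 2 and then Lemma 1 give, for some $m$,
$$\delta^m[H]^r\in\mathcal F_V+\mathcal N+\mathcal J\subset\mathcal F_V+\mathcal N+\mathcal R.$$

The class of the K3 surface with trivial action is $-16\delta$. Take homogeneous parts, clear denominators and reverse orientations where needed. We obtain a Spin $S^1$-manifold $M'$ that is a disjoint union of a positive number of copies of $K3^m\times H^r$ and of manifolds of order greater than $r$, and that satisfies
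$$\operatorname{ord}(M')=r,\qquad[M']\in\mathcal F_V+\mathcal N.$$

It remains to remove the unwanted fixed components. Let $W$ be a type occurring in $M'$ whose summand is not part of $\mathcal F_V+\mathcal N$. The fixed point data $(Y,\nu)$ of type $W$ vanish rationally. After replacing $M'$ by a multiple, they bound a pair $(Z,\mu)$ with a compatible Spin structure.

If $W=0$, delete these components of $M'$. Otherwise, cut out the disc bundle $D(\nu)$ and glue in the sphere bundle $S(\mu)$, which has no fixed points. The result is Spin bordant to $M'$, through the bordism $M'\times[0,1]\cup D(\mu)$.

After doing this for all such $W$, the order is still $r$ and the action is nontrivial on every component. Every fixed component now has type $V$ or satisfies $h_\theta>r$. By Theorem A, every connected component of the manifold has order at least $r$. At least one has order exactly $r$, and it is the required manifold $M$. ∎
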